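\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\I{\mathrm{Id}}
\def\e{\vec{\mathbf{e}}}
\def\f{\vec{\mathbf{f}}}
\def\GL{\mathbf{GL}_+(2,\R)}
\def\SL{\mathbf{SL}}
\def\SO{\mathbf{SO}(2)}
\def\Aff{\mathrm{Aff}_+}
\def\ep{\varepsilon}
\newcommand{\step}[2]{\medskip\par\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\begin{document}

\begin{center}
\large\bfseries Veech groups and spaces of ends
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
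\end{center}

\begin{abstract}
\noindent
We determine the surfaces on which every countable subgroup of $\GL$ is a Veech group. They are the non-compact surfaces of genus zero or infinity with self-similar space of ends. The same surfaces are the ones which carry all the Veech groups of tame Loch Ness monsters. This disproves conjectures of Ram\'irez Maluendas--Valdez and of Artigiani--Randecker--Sadanand--Valdez--Weitze-Schmith\"usen. On the other hand, $\SL(2,\Z)$ is the Veech group of a complete flat structure on every non-compact surface without planar ends, which answers a question of the latter authors.
\end{abstract}

\section{Introduction}

The \emph{Veech group} of a flat surface consists of the differentials of its orientation preserving affine homeomorphisms. For a compact surface it is a Fuchsian group \cite{Ve}. Non-compact surfaces allow much more. Przytycki, Schmith\"usen and Valdez \cite{PSV} listed the Veech groups of tame flat surfaces. They realized all of them, apart from $\GL$ itself, on the \emph{Loch Ness monster}, the surface with infinite genus and one end.

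The aim of this article is to find all surfaces with this property. Ram\'irez Maluendas and Valdez \cite[Introduction]{RV} conjectured that the groups in question can be realized with any prescribed space of ends. Artigiani, Randecker, Sadanand, Valdez and Weitze-Schmith\"usen \cite[\S 1]{ARSVW} stated the conjecture without tameness: the topology of a surface of infinite type should impose no condition on its countable Veech groups. They also asked whether $\SL(2,\Z)$ occurs on \emph{Jacob's ladder}, the surface with exactly two ends, both non-planar \cite[\S 1.6]{ARSVW}. We settle all three problems.

\medskip
The statements use the following terms.
\begin{itemize}
\item $\mathcal U\subset\GL$ is the set of matrices of operator norm less than $1$, $P\subset \GL$ is the stabilizer of the vector $\e=(1,0)$, and $P'$ is generated by $P$ and $-\I$.
\item A subgroup of $\GL$ is \emph{admissible} if it is countable and disjoint from $\mathcal U$, or conjugate to $P$ or to $P'$. By \cite{PSV}, these are exactly the Veech groups of tame Loch Ness monsters.
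\item A non-compact surface is \emph{self-similar} if its genus is $0$ or $\infty$ and its space of ends is self-similar in the sense of Mann and Rafi (Definition \ref{selfsimilar}).
\end{itemize}

Our first theorem shows that topology does restrict Veech groups.

\begin{theorem}
\label{restrictions}
Let $M$ be a non-compact flat surface, not necessarily tame, whose Veech group $G$ is countable.
\begin{enumerate}
\item[(i)] Suppose that $M$ is not self-similar and that $G$ contains a conjugate of a rotation of infinite order. Then $G$ is conjugate to a virtually cyclic group of rotations.
\item[(ii)] Suppose that some compact subset of $M$ meets its image under every homeomorphism of $M$. Then $G$ is discrete.
\end{enumerate}
\end{theorem}

On self-similar surfaces no restriction remains.

\begin{theorem}
\label{realization}
Let $S$ be a self-similar surface and let $G\subset\GL$ be a countable or an admissible group. Then $G$ is the Veech group of a flat surface $M$ homeomorphic to $S$. If $G$ is admissible, $M$ can be taken complete, and hence tame.
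\end{theorem}

Together they give the classification.

\begin{corollary}
\label{classification}
For a non-compact surface $S$ the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is self-similar.
\item[(ii)] Every countable subgroup of $\GL$ is the Veech group of a flat structure on $S$.
\item[(iii)] Every admissible group is the Veech group of a tame flat structure on $S$.
\item[(iv)] The Veech group of some flat structure on $S$ is isomorphic to $\SL(2,\Q)$ as an abstract group.
\end{enumerate}
\end{corollary}

In particular, both conjectures fail for every surface with finitely many ends other than the plane and the Loch Ness monster. For the modular group the outcome is the opposite.

\begin{theorem}
\label{modular}
Every non-compact surface without planar ends carries a complete flat structure with Veech group $\SL(2,\Z)$.
\end{theorem}

This includes Jacob's ladder and all the surfaces with $n\geq 3$ ends, none of them planar. We do not know whether such surfaces carry every Fuchsian group, or even one cocompact Fuchsian group.

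\medskip
Parts of Theorem \ref{realization} were known. In \cite{RV} the groups $P$ and $P'$ are realized on all surfaces without planar ends, and the countable admissible groups are realized for three families of self-similar spaces of ends. In \cite{ARSVW} all countable groups are realized on all self-similar surfaces of infinite genus, with no claim of tameness. What is new in Theorem \ref{realization} is the case of genus zero, and tameness in general. Theorem \ref{restrictions} has predecessors for isometry groups \cite{APV,ARSVW}. Those groups act properly discontinuously, whereas affine groups in general do not. Lattice Veech groups of $\Z$--covers of compact surfaces were studied in \cite{HW}.

Our constructions rest on the idea of \cite{PSV}: glue affine copies of one surface along a Cayley graph, keep them apart by buffers, and exclude extra symmetries by a decoration. For Theorem \ref{realization} we use the Cayley graph of a free group and glue along half-lines, so that the gluing creates neither genus nor ends. For Theorem \ref{modular} we glue copies of a closed surface along a tree, using curves which are invariant only up to homotopy.

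\medskip
Section \ref{prel} fixes the definitions. Section \ref{nondiscrete} contains the proofs of Theorem \ref{restrictions} and of the implication (iv)$\Rightarrow$(i) in Corollary \ref{classification}. Theorem \ref{realization} is proved in Section \ref{selfsim}, and Theorem \ref{modular} in Section \ref{lattices}.

\section{Preliminaries}
\label{prel}

Surfaces are connected, orientable and without boundary, unless we have cut them. A \emph{flat surface} is a Riemann surface $M$ with a non-zero holomorphic $1$--form. The form gives charts which differ by translations away from its zeros, and a path metric $d$ on all of $M$. The zeros are the \emph{singularities}; they are cone points of angle $4\pi,6\pi,\dots$. We do not assume that $d$ is complete. The surface is \emph{tame} if every point added in the metric completion is a cone point of infinite angle. Thus complete surfaces are tame.

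Let $\Aff(M)$ be the group of orientation preserving homeomorphisms which preserve the set of singularities and are affine in the charts. Each $\phi\in\Aff(M)$ has a constant differential $D\phi$, is $\|D\phi\|$--Lipschitz, and preserves the total angles of the singularities. The Veech group is $G(M)=D(\Aff(M))$. Post-composing the charts of $M$ with $g\in\GL$ gives an \emph{affine copy} of $M$, with Veech group $gG(M)g^{-1}$.

\medskip
We write $E=E(S)$ for the space of ends of a surface $S$, and $E^g\subset E$ for the closed subset of non-planar ends. All homeomorphisms between sets of ends are required to match non-planar ends with non-planar ends. Two surfaces are homeomorphic if and only if they have the same genus and homeomorphic spaces of ends \cite{Ri}. A \emph{copy} of a clopen set $W\subset E$ is a clopen subset of $E$ homeomorphic to $W$.

\begin{definition}[compare \cite{MR}]
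\label{selfsimilar}
A non-compact surface is \emph{self-similar} if its genus is $0$ or $\infty$, and in every finite partition of $E$ into clopen sets some member contains a copy of $E$.
\end{definition}

By compactness, the second condition holds if and only if there is an end each of whose neighborhoods contains a copy of $E$. We call such an end a \emph{center}.

The space $E$ embeds in $\{0,1\}^{\N}$. Given an embedding, let $\mathcal T$ be the rooted tree whose vertices are the finite prefixes of points of $E$. Each vertex has one or two children, and the space of ends of $\mathcal T$ is $E$.

\begin{definition}
A \emph{mark} is an embedded straight segment, or a properly embedded closed half-line, which avoids the singularities. Let $m,m'$ be disjoint marks which are parallel segments of equal length, or half-lines of equal direction. To \emph{reglue} along $m$ and $m'$ is to cut along both, and to identify each side of $m$ with the opposite side of $m'$ by a translation.
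\end{definition}

The endpoints become singularities of angle $4\pi$. Regluing along segments in two different surfaces produces their connected sum. Regluing along two segments in one disc adds a handle. Cutting along a half-line creates a boundary line, and regluing along half-lines identifies two such lines. We only reglue along locally finite families of disjoint marks.

\begin{remark}
\label{converge}
Suppose that $M$ is obtained by regluing from complete surfaces. A path $[0,1)\to M$ of finite length which meets at most one reglued pair of marks has a limit, since it stays in at most two complete pieces joined along a single mark. Hence $M$ is complete if the distances between different marks in each piece have a common positive lower bound.
\end{remark}

\section{Non-discrete Veech groups}
\label{nondiscrete}

This section proves Theorem \ref{restrictions}. The starting point is that affine maps with bounded differentials behave like isometries. For compact sets $K\subset M$ and $\Omega\subset\GL$ put
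$$\mathcal A(K,\Omega)=\{\phi\in\Aff(M)\colon D\phi\in\Omega,\ \phi(K)\cap K\neq\emptyset\}.$$
With the compact-open topology, $\Aff(M)$ is a metrizable topological group and $D$ is continuous. The next proof adapts the classical argument of van Dantzig and van der Waerden \cite{DW} for isometries.

\begin{lemma}
\label{compact}
The set $\mathcal A(K,\Omega)$ is compact.
\end{lemma}

\begin{proof}
Let $(\phi_n)$ be a sequence in this set. All $\phi_n^{\pm1}$ are $\lambda$--Lipschitz for some $\lambda\geq1$. After passing to a subsequence, there are $x,y\in K$ and $g\in\Omega$ with $\phi_n(x)\to y$, $\phi_n^{-1}(y)\to x$ and $D\phi_n\to g$.

Let $r(p)$ be the supremum of the $s\leq1$ for which the closed ball of radius $s$ around $p$ is compact. The function $r$ is positive and continuous, and $r(\phi_n(p))\geq r(p)/\lambda$. Let $J$ be the set of points $p$ for which $\{\phi_n(p)\}$ is relatively compact. It contains $x$. Suppose that $p\in J$ and $d(p,q)<r(p)/2\lambda^2$. Along any subsequence with $\phi_n(p)\to p'$ we have
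$$d(\phi_n(q),\phi_n(p))<r(p)/2\lambda\leq r(p')/2,$$
so $\phi_n(q)$ eventually stays in a compact ball around $p'$. Hence $q\in J$. It follows that $J$ is open and closed, so $J=M$. The same argument applies to the inverses.

By the Arzel\`a--Ascoli theorem, along a subsequence $\phi_n$ and $\phi_n^{-1}$ converge locally uniformly to mutually inverse maps $\phi$ and $\phi^{-1}$. These preserve the closed set of singularities. In the charts $\phi$ is affine with differential $g$, and $\phi(x)=y$.
\end{proof}

\begin{lemma}
\label{finite}
If $G(M)$ is countable, then $D(\mathcal A(K,\Omega))$ is finite.
\end{lemma}

\begin{proof}
If $K$ has non-empty interior and $\Omega$ is a neighborhood of $\I$, then $\mathcal A(K,\Omega)$ is a neighborhood of the identity. So $\Aff(M)$ is locally compact. It is the union of countably many cosets of the closed subgroup $\ker D$, which is therefore open by Baire's theorem. Thus $D$ is locally constant, and takes finitely many values on a compact set.
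\end{proof}

\begin{proof}[Proof of Theorem \ref{restrictions}(ii)]
If $K$ meets all of its images, then for every compact $\Omega$ the set $G\cap\Omega=D(\mathcal A(K,\Omega))$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restrictions}(i)]
After passing to an affine copy of $M$, we have $\rho\in\Aff(M)$ such that $R=D\rho$ is a rotation of infinite order. Lemma \ref{finite} with $\Omega=\SO$ shows that each compact set meets only finitely many of its images under the powers of $\rho$. In particular, an embedded one-holed torus would have infinitely many disjoint images, so the genus of $M$ is $0$ or $\infty$. As $M$ is not self-similar, \emph{$E$ has no center}.

Choose a path $\alpha$ from a point $x$ to $\rho(x)$. The paths $\rho^n\alpha$, $n\in\Z$, form a properly mapped line $\ell$. Its forward and backward halves converge to ends $\ep_+$ and $\ep_-$, both fixed by $\rho$.

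\step{1}{If $W\subset E$ is closed and $\ep_-\notin W$, then every neighborhood of $\ep_+$ contains $\rho^n(W)$ for all large $n$.}

Fix a neighborhood of $\ep_+$. For a compact connected subsurface $K\ni x$, let $U_\pm$ be the component of $M\setminus K$ containing the end $\ep_\pm$. Take $K$ so large that all ends of $U_+$ lie in the given neighborhood and no end of $U_-$ lies in $W$. For large $n$, the set $\rho^{\pm n}(K)$ is connected, misses $K$ and contains the point $\rho^{\pm n}(x)\in U_\pm$. Hence it lies in $U_\pm$. The set $M\setminus U_-$ is connected, contains $K$ and misses $\rho^{-n}(K)$. So its image under $\rho^n$ is connected, meets $U_+$ and misses $K$. This image lies in $U_+$, which proves the claim.

\step{2}{The ends $\ep_+$ and $\ep_-$ are different.}

Suppose that both equal $\ep$. Let $U\subset E$ be a clopen neighborhood of $\ep$ and put $W=E\setminus U$. The clopen sets $\rho^n(W)$ avoid $\ep$ and converge to it. Choose $0=n_0<n_1<\dots$ so that the sets $W_k=\rho^{n_k}(W)$ are pairwise disjoint. The map which equals $\rho^{n_{k+1}-n_k}$ on each $W_k$, and the identity elsewhere, is a homeomorphism $E\to U$. So $\ep$ is a center, a contradiction.

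\step{3}{Every $\psi\in\Aff(M)$ preserves the pair $\{\ep_+,\ep_-\}$.}

Otherwise, after replacing $\rho$ by $\rho^{-1}$ if necessary, we have $\psi(\ep_-)\notin\{\ep_+,\ep_-\}$. Choose a clopen neighborhood $W$ of $\ep_-$ such that $\psi(W)$ avoids both ends. Let $U$ be a clopen neighborhood of $\ep_+$. By Step 1, there is $m$ such that $W'=\rho^m\psi(W)$ lies in $U$. The set $W'$ avoids $\ep_+$, so by Step 1 again there is $n$ with $\rho^n(E\setminus W)\subset U\setminus W'$. Then $W'\cup\rho^n(E\setminus W)$ is a copy of $E$ in $U$. So $\ep_+$ is a center, a contradiction.

\step{4}{The group $G$ consists of similarities.}

Fix a compact connected set $K\supset\alpha$ which separates $\ep_+$ from $\ep_-$. By Step 3 the image of $K$ under any $\psi\in\Aff(M)$ also separates these ends, so it meets $\ell$. Thus
\begin{equation}
\label{return}
\text{for each $\psi\in\Aff(M)$ there is $n\in\Z$ with }\rho^{-n}\psi(K)\cap K\neq\emptyset.
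\end{equation}
Let $g=D\psi$. Apply (\ref{return}) to $\psi\rho^m\psi^{-1}$, for each $m\in \Z$, to get an exponent $n(m)$. The matrices $R^{-n(m)}gR^mg^{-1}$ lie in the compact set $\SO\,g\,\SO\,g^{-1}$. By Lemma \ref{finite} two of them coincide. This gives $gR^kg^{-1}=R^l$ for some $k\neq0$ and some $l$. In the upper half-plane, the left side has the unique fixed point $g(i)$ and the right side fixes $i$. Hence $g(i)=i$, that is, $g$ is a similarity.

\step{5}{The group $G$ is a virtually cyclic group of rotations.}

Suppose that $D\psi$ has ratio less than $1$. By (\ref{return}) there are sets $\rho^{-n}\psi^m(K)$ of arbitrarily small diameter which meet $K$. One of them lies in an embedded closed disc. But it separates two ends, which a subset of a disc cannot do. Hence $G\subset\SO$. Now (\ref{return}) gives $G=\langle R\rangle\cdot D(\mathcal A(K,\SO))$, so $\langle R\rangle$ has finite index in $G$ by Lemma \ref{finite}.
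\end{proof}

\begin{lemma}
\label{SL2Q}
If the Veech group $G$ of a non-compact flat surface $M$ is isomorphic to $\SL(2,\Q)$, then $M$ is self-similar.
\end{lemma}

\begin{proof}
Since $G$ is perfect, it lies in $\SL(2,\R)$. It is not discrete, because it contains a subgroup isomorphic to $\Q$. So the Lie algebra of its closure is non-zero, and it is normalized by $G$. Proper non-zero subalgebras of $\mathfrak{sl}(2,\R)$ have solvable normalizers, and $G$ is not solvable. Hence $G$ is dense in $\SL(2,\R)$. Torsion elements of $\SL(2,\Q)$ have order at most $6$, so the torsion elements of $G$ have only finitely many traces. By density, $G$ contains an element of infinite order with trace in $(-2,2)$, which is conjugate to a rotation. As $G$ is not abelian, Theorem \ref{restrictions}(i) shows that $M$ is self-similar.
\end{proof}

This is the implication (iv)$\Rightarrow$(i) of Corollary \ref{classification}. Since $\SL(2,\Q)$ is countable and admissible, each of (ii) and (iii) implies (iv). The remaining implications follow from Theorem \ref{realization}.

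\section{Self-similar surfaces}
\label{selfsim}

Throughout this section $S$ is a self-similar surface with center $\ep$, and $E^*=E\setminus\{\ep\}$. Most of the section concerns countable groups, for which Theorem \ref{realization} reads as follows.

\begin{proposition}
\label{countable}
Every countable subgroup $G$ of $\GL$ is the Veech group of a flat surface homeomorphic to $S$, which is complete if $G\cap\mathcal U=\emptyset$.
\end{proposition}

Here is the outline. We first build a \emph{vertex surface} $V$, which is a plane with pieces attached that carry the ends in $E^*$. We place affine copies of $V$ at the vertices of the Cayley tree of a free group mapping onto $G$, and join them along half-lines. The planes then merge into one topological plane, and self-similarity absorbs the repetition of $E^*$. As in \cite{PSV}, buffers on the edges give completeness, and a decoration at each vertex bounds the Veech group from above.

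\medskip
The first lemma is a form of the radial symmetry of \cite[Theorem 5.2]{APV}. We include a proof by the Eilenberg swindle.

\begin{lemma}
\label{swindle}
For every non-empty countable discrete set $I$, the space $I\times E^*$ is homeomorphic to $E^*$. If $S$ has infinite genus, then $\ep\in E^g$.
\end{lemma}

\begin{proof}
If $E^g$ is non-empty, then every neighborhood of $\ep$ meets this closed set. This proves the second assertion.

We claim that every clopen $W\subset E$ with $\ep\notin W$ has a copy in $U\setminus\{\ep\}$, for any neighborhood $U$ of $\ep$. Let $j$ be a homeomorphism of $E$ onto a copy in $U$. If $\ep\notin j(W)$, we are done. Otherwise $\ep=j(y)$ with $y\neq\ep$. Let $j'$ be a homeomorphism of $E$ onto a copy in $E\setminus\{y\}$. Then $jj'(W)$ is as required.

Partition $E^*$ into countably many compact open sets, and list each of them infinitely often. By the claim we can inductively choose disjoint copies, in $E^*$, of the sets in this list, so that they converge to $\ep$. Their union is clopen in $E^*$. Thus $E^*\cong(\N\times E^*)\sqcup C$ for some $C$. Multiplying by $\N$ gives $\N\times E^*\cong(\N\times E^*)\sqcup(\N\times C)$. Therefore
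$$E^*\cong(\N\times E^*)\sqcup(\N\times C)\sqcup C\cong(\N\times E^*)\sqcup(\N\times C)\cong\N\times E^*.$$
Finally, $I\times\N$ is in bijection with $\N$.
\end{proof}

The vertex surface is a variant of the end-grafting construction of \cite{RV,Ra}.

\begin{construction}
\label{vertex}
Embed $E$ in $\{0,1\}^\N$ so that $\ep=000\dots$, and consider the tree $\mathcal T$. The \emph{preferred child} of a vertex $v$ is $v0$ if this is a vertex, and $v1$ otherwise. Following preferred children partitions the vertices into infinite \emph{branches}. Take one plane for each branch. Let $A$ be the plane of the branch which starts at the root; this branch converges to $\ep$.

The $n$-th vertex of a branch, $n\geq1$, receives four segments in the plane of that branch. They have endpoints $-(10n+j)\e$ and $-(10n+j+1)\e$, where $j=1,3,5,7$. If $v$ has a non-preferred child $w$, reglue the second segment of $v$ with the first segment of $w$. If $v$ is a prefix of a point of $E^g$, reglue the third and fourth segments of $v$ with each other. Discard the unused segments. The result is the \emph{vertex surface} $V$. We equip it with the half-lines $r_i=\{(t,i)\colon t\geq0\}\subset A$, for $i\in\Z$.
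\end{construction}

Different marks in any one plane of $V$ are at distance at least $1$.

\begin{lemma}
\label{summands}
The surface $V$ is obtained from $A$ by connected sums along a locally finite family of disjoint discs in the open left half-plane. The spaces of ends of the summands have disjoint union $E^*$. If $S$ has genus $0$, all summands have genus $0$. Otherwise infinitely many of them are tori.
\end{lemma}

\begin{proof}
The summands are the tori given by the handles in $A$, and the surfaces $V^w$ built from the descendants of $w$, for the vertices $w=0\dots01$. The circles of radius $20,30,\dots$ in each plane, together with the segments joining different planes, cut $V^w$ into compact connected pieces indexed by $w$ and its descendants. Two pieces share one boundary circle if their vertices are adjacent, and are disjoint otherwise. A piece has genus $1$ if its vertex is a prefix of a point of $E^g$, and genus $0$ otherwise. Hence $E(V^w)$ is the set of points of $E$ with prefix $w$, and its non-planar ends are those in $E^g$. These sets partition $E^*$. If the genus of $S$ is $0$, there are no handles. Otherwise $\ep\in E^g$, so every vertex of the branch of $A$ contributes a handle.
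\end{proof}

The next lemma determines the topology of all the surfaces in this section. Let $\widetilde L$ be the threefold cyclic cover of the plane branched over the origin, and let $O$ be its singularity, of angle $6\pi$.

\begin{lemma}
\label{topology}
Take a non-empty countable family of affine copies of $V$, and a countable family of planes and affine copies of $\widetilde L$, each of the latter with finitely many disjoint half-lines. Reglue these surfaces along such half-lines and along half-lines $r_i$, so that the graph recording the regluings is a tree. Then the resulting surface $M$ is homeomorphic to $S$.
\end{lemma}

\begin{proof}
Let $\Pi$ be obtained in the same way, with each copy of $V$ replaced by its plane $A$. After cutting, all the pieces of $\Pi$ are simply connected, and they are glued along lines in the pattern of a tree. By van Kampen's theorem $\Pi$ is simply connected. It is non-compact, hence homeomorphic to the plane.

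The surface $M$ is obtained from $\Pi$ by connected sums along a locally finite family of disjoint discs. The summands are those of Lemma \ref{summands}, taken once for each copy of $V$. Exhaust $\Pi$ by discs whose boundaries avoid this family. This shows that $E(M)$ consists of an open set $I\times E^*$, where $I$ indexes the copies of $V$, and one further end. By Lemma \ref{swindle} the homeomorphism $I\times E^*\cong E^*$ exists, and it extends to the compact spaces $E(M)$ and $E$, each obtained by adding one point. If $S$ has genus $0$, so does $M$. Otherwise both the further end and $\ep$ are non-planar. The classification of surfaces now applies.
\end{proof}

Next we describe the buffers and the decoration. Put $\f=(0,1)$, and $h(v)=\{tv\colon t\geq1\}$ for a non-zero vector $v$.

\begin{construction}
\label{buffer}
Let $a\in\GL$. Take four planes, each with an \emph{entry} and an \emph{exit} half-line. In the first three planes these are, respectively,
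$$h(\e),\ h(-\e);\qquad h(-\e),\ h(\f);\qquad h(\f),\ h(-\f).$$
In the fourth plane the entry is $h(-\f)$, and the exit is any half-line with direction $a(\e)$ at positive distance from the entry. Reglue the exit of each of the first three planes with the entry of the next one. The result is the \emph{buffer} $Y(a)$. It has one entry left, with direction $\e$, and one exit, with direction $a(\e)$.
\end{construction}

\begin{lemma}
\label{width}
In the affine copy of $Y(a)$ given by $g\notin\mathcal U$, every path from the entry to the exit has length at least $2$.
\end{lemma}

\begin{proof}
The path joins the two half-lines of the first plane, and also those of the third plane. So its length is at least $2|g(\e)|+2|g(\f)|\geq2\|g\|\geq2$.
\end{proof}

\begin{construction}
\label{decoration}
Fix a lift to $\widetilde L$ of the closed first quadrant. It contains lifts of $h(\e)$ and $h(\f)$. Reglue the lift of $h(\f)$ with the half-line $h(\f)$ in a new plane. The result is the \emph{decoration} $L$. Its \emph{entry} is the lift of $h(\e)$.
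\end{construction}

We can now assemble the surface.

\begin{construction}
\label{main}
List the elements of $G$ as $a_1,a_2,\dots$, with repetitions if $G$ is finite. Let $F$ be the free group on $x_1,x_2,\dots$, and let $w\mapsto\bar w$ be the epimorphism $F\to G$ with $\bar x_i=a_i$. For $w\in F$, let $V_w$, $L_w$ and $Y^i_w$ be the affine copies of $V$, $L$ and $Y(a_i)$ given by $\bar w$. Take these to be disjoint for different $w$ and $i$. For all $w\in F$ and $i\geq1$ reglue
\begin{itemize}
\item the half-line $r_0$ of $V_w$ with the entry of $L_w$,
\item the half-line $r_i$ of $V_w$ with the entry of $Y^i_w$,
\item the exit of $Y^i_w$ with the half-line $r_{-i}$ of $V_{wx_i}$.
\end{itemize}
The directions match: they are $\bar w(\e)$ in the first two cases and $\bar wa_i(\e)$ in the third. Call the result $M$.

An element $u\in F$ maps $V_w,L_w,Y^i_w$ to $V_{uw},L_{uw},Y^i_{uw}$ by the identity of the underlying sets. These maps respect the regluings. Thus $F$ acts on $M$ by affine homeomorphisms, and $u$ has differential $\bar u$.
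\end{construction}

\begin{lemma}
\label{complete}
If $G\cap\mathcal U=\emptyset$, then $M$ is complete.
\end{lemma}

\begin{proof}
We show that every path $[0,1)\to M$ of finite length has a limit. By Lemma \ref{width}, a tail of length less than $2$ crosses no buffer from one side to the other. So it meets at most one of the surfaces $V_w$. The distances between different marks in the planes of this $V_w$ have a positive lower bound, depending on $w$. Hence a shorter tail meets at most one of the marks of $V_w$, and therefore at most one buffer or decoration. A buffer or a decoration has finitely many marks, at positive distances from one another. So a still shorter tail meets at most one reglued pair, and Remark \ref{converge} applies.
\end{proof}

\begin{lemma}
\label{rigid}
The Veech group of $M$ is $G$.
\end{lemma}

\begin{proof}
It contains $G$ by construction. The singularities of angle $6\pi$ are exactly the copies of $O$, and $F$ permutes them transitively. So it suffices to show that $D\phi=\I$ if $\phi\in\Aff(M)$ fixes the copy $O$ indexed by $1\in F$.

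Only two of the geodesic rays issuing from $O$ meet a mark, and the others never meet a singularity. Hence exactly two saddle connections issue from $O$, with holonomy vectors $\e$ and $\f$. They bound sectors of angles $\pi/2$ and $11\pi/2$. An affine map takes a sector of angle less than $\pi$ to another such sector, so $\phi$ preserves the smaller one. Since $\phi$ preserves the orientation, it preserves each of the two saddle connections. Thus $D\phi$ fixes $\e$ and $\f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{countable}]
The Cayley graph of $F$ is a tree, so the surface $M$ of Construction \ref{main} is homeomorphic to $S$ by Lemma \ref{topology}. The other assertions are Lemmas \ref{complete} and \ref{rigid}.
\end{proof}

Two uncountable groups remain; their conjugates are obtained by taking affine copies.

\begin{lemma}
\label{parabolic}
Each of $P$ and $P'$ is the Veech group of a complete flat surface homeomorphic to $S$.
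\end{lemma}

\begin{proof}
Let $h_+\subset\widetilde L$ be a lift of $h(\e)$, and let $h_-$ be its image under the rotation through $3\pi$. Obtain $M_1$ by regluing $h_+$ with $r_0\subset V$. Obtain $M_2$ from $M_1$ by regluing $h_-$ with $r_0$ in the affine copy of $V$ given by $-\I$. Both surfaces are complete by Remark \ref{converge}, and homeomorphic to $S$ by Lemma \ref{topology}.

The group $P$ acts on each plane, and on $\widetilde L$, fixing the horizontal rays from the origin pointwise. All the reglued marks lie on such rays, so $P$ acts on $M_1$ and $M_2$. The rotation through $3\pi$, together with the exchange of the two copies of $V$, is an affine homeomorphism of $M_2$ with differential $-\I$. Conversely, $O$ is the only singularity of angle $6\pi$. The set of holonomy vectors of the saddle connections issuing from it is $\{\e\}$ in $M_1$ and $\{\pm\e\}$ in $M_2$. The stabilizers of these sets are $P$ and $P'$.
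\end{proof}

Theorem \ref{realization} and Corollary \ref{classification} are now proved.

\section{Lattice Veech groups}
\label{lattices}

We deduce Theorem \ref{modular} from a statement about covers. Let $T$ be a closed flat surface with an affine involution $\iota$, such that $D\iota=-\I$ and $T/\iota$ is a sphere. Fix three fixed points $p_1,p_2,p_3$ of $\iota$. Let $H\subset\Aff(T)$ be the group of maps which commute with $\iota$ and preserve $\{p_1,p_2,p_3\}$.

\begin{proposition}
\label{covers}
Let $S$ be a non-compact surface without planar ends. There is a branched covering $M\to T$, with $M$ homeomorphic to $S$, to which every element of $H$ lifts. Its local degree is $7$ at all points over $p_1,p_2,p_3$, and $1$ elsewhere. The flat structure pulled back to $M$ is complete.
\end{proposition}

The construction of Section \ref{selfsim} is of no use here, since it produces only self-similar surfaces. We still glue copies of one surface along a tree, but now the lift of an affine map does not respect the copies. We find a closed cover $N$ of $T$ with a map to a surface $\Sigma$ of genus $3$, such that the lifts of elements of $H$ preserve this map up to homotopy. They then lift to \emph{every} cover pulled back from $\Sigma$. The underlying fact is that a sphere with three marked points has finite mapping class group. It was exploited for finite covers by Diaz, Donagi and Harbater \cite{DDH} and by Ellenberg and McReynolds \cite{EM}.

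\medskip
We use the following standard facts about the compact modular curves $X(n)$, see \cite[Chapters 2 and 3]{DS}. The group
$$\SL(2,\Z/14)/\{\pm\I\}=\Phi\times\mathbf{PSL}(2,\Z/7),\qquad\Phi=\SL(2,\Z/2)\cong S_3,$$
acts on $B=X(14)$. The quotient by the second factor is the sphere $X(2)$, whose three cusps are permuted faithfully by $\Phi$. The quotient map $\beta\colon B\to X(2)$ is $\Phi$--equivariant. It has local degree $7$ over the cusps and $1$ elsewhere. The quotient $\Sigma=B/\Phi$ is $X(7)$, which has genus $3$. The matrix $\left(\begin{smallmatrix}1&7\\0&1\end{smallmatrix}\right)$ represents a transposition in $\Phi$ and fixes a cusp of $B$. Hence $\Phi$ is generated by elements with fixed points in $B$.

\begin{construction}
\label{closed}
Identify $T/\iota$ conformally with $X(2)$ so that $p_1,p_2,p_3$ go to the cusps. Let $\pi\colon T\to X(2)$ be the quotient map, and put
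$$N=\{(t,b)\in T\times B\colon\pi(t)=\beta(b)\}.$$
Over a cusp this set is modeled on $\{u^2=v^7\}$, which is a disc parametrized by $s\mapsto(s^7,s^2)$. So $N$ is a closed surface, and $N\to T$ has local degree $7$ over the points $p_i$ and $1$ elsewhere. We give $N$ the flat structure pulled back from $T$. The map $N\to B$ is a double cover, branched at least over all the cusps. In particular $N$ is connected. Let $q\colon N\to B\to\Sigma$ be the composition.
\end{construction}

\begin{lemma}
\label{onto}
The map $q_*\colon\pi_1(N)\to\pi_1(\Sigma)$ is surjective.
\end{lemma}

\begin{proof}
Each of the maps $N\to B$ and $B\to\Sigma$ is the quotient by a finite group generated by elements with fixed points. Lift such a quotient map to the covering of its target which corresponds to the image of the fundamental group. By uniqueness of lifts, the lift is invariant under every element with a fixed point, hence under the whole group. It descends to a section of the covering, which is therefore trivial.
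\end{proof}

\begin{lemma}
\label{homotopy}
Every $\phi\in H$ has a lift $\hat\phi\in\Aff(N)$ such that $q\circ\hat\phi$ is homotopic to $q$.
\end{lemma}

\begin{proof}
The map $\phi$ induces an orientation preserving homeomorphism $f$ of $X(2)$ which permutes the cusps. Let $\sigma\in\Phi$ induce the same permutation. Two such homeomorphisms of a sphere with three marked points are isotopic relative to these points \cite[Proposition 2.3]{FM}. Since $\beta$ is branched only over the cusps, an isotopy from $\sigma$ to $f$ lifts to an isotopy of $B$ which starts at $\sigma$. It ends at a homeomorphism $\hat f$ with $\beta\hat f=f\beta$.

Put $\hat\phi(t,b)=(\phi(t),\hat f(b))$. This is a homeomorphism of $N$ which covers $\phi$, so it is affine. The map $\hat f$ is homotopic to $\sigma$, and $B\to\Sigma$ is invariant under $\sigma$. Hence $q\circ\hat\phi$ is homotopic to $q$.
\end{proof}

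\begin{construction}
\label{tree}
Choose disjoint simple closed curves $c_1,c_2,c_3$ on $\Sigma$ whose union has connected complement. Let $\mathcal T$ be the tree associated with $E(S)$ in Section \ref{prel}. Its vertices have degree at most $3$, so we can color its edges by $1,2,3$ with adjacent edges colored differently. Take a copy of $\Sigma$ for each vertex. For each edge of color $j$, cut the two corresponding copies along $c_j$ and glue them crosswise. This gives a connected unbranched covering $\Sigma_{\mathcal T}\to\Sigma$. Let $M\to N$ be its pull-back under $q$.
\end{construction}

By Lemma \ref{onto} the surface $M$ is connected. It is complete, being an unbranched cover of a closed flat surface.

\begin{lemma}
\label{ends}
The surface $M$ is homeomorphic to $S$.
\end{lemma}

\begin{proof}
Identify the fiber of $M\to N$ with the vertex set of $\mathcal T$. Let $\tau_j$ be the involution which exchanges the endpoints of each edge of color $j$ and fixes all other vertices. The monodromy group of $\Sigma_{\mathcal T}\to\Sigma$ is $\langle\tau_1,\tau_2,\tau_3\rangle$, since for each $j$ some loop crosses $c_j$ once and avoids the other two curves. By Lemma \ref{onto} the covering $M\to N$ has the same monodromy group. Choose a finite generating set of $\pi_1(N)$ which includes elements acting as $\tau_1,\tau_2,\tau_3$. The Schreier graph of the fiber then contains $\mathcal T$, and each of its edges joins vertices at bounded distance in $\mathcal T$. As $N$ is compact, $M$ is quasi-isometric to this graph, and so to $\mathcal T$. Quasi-isometric proper geodesic spaces have homeomorphic spaces of ends \cite[Proposition I.8.29]{BH}.

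It remains to see that no end of $M$ is planar. Take a closed disc in $B$ with exactly three branch points of $N\to B$, all in its interior. Its preimage in $N$ is a one-holed torus, on which $q$ is null-homotopic. So the preimage of this one-holed torus in $M$ is a disjoint union of isometric copies of it. Every point of $M$ is within a uniformly bounded distance of one of these copies. Hence every neighborhood of every end contains one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{covers}]
Let $M\to N\to T$ be as above. In view of Lemma \ref{ends}, only the assertion about lifts is left. Let $\phi\in H$ and take $\hat\phi$ from Lemma \ref{homotopy}. Homotopic maps pull back a covering to isomorphic coverings, so
$$\hat\phi^*M=(q\circ\hat\phi)^*\Sigma_{\mathcal T}\cong q^*\Sigma_{\mathcal T}=M$$
as coverings of $N$. This says that $\hat\phi$ lifts to a homeomorphism of $M$.
\end{proof}

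\begin{proof}[Proof of Theorem \ref{modular}]
Apply Proposition \ref{covers} to $T=\R^2/2\Z^2$ and $\iota=-\I$, with $p_1,p_2,p_3$ the classes of $\e$, $\f$ and $\e+\f$. The linear action of $\SL(2,\Z)$ on $T$ lies in $H$, so $\SL(2,\Z)\subset G(M)$.

The singularities of $M$ are exactly the points over $p_1,p_2,p_3$. Hence the holonomy vectors of all saddle connections lie in $\Z^2$. The unit segments from $\f$ to $\e+\f$ and from $\e$ to $\e+\f$ lift to saddle connections with holonomy vectors $\e$ and $\f$. So the holonomy vectors generate $\Z^2$. The Veech group preserves this lattice, and therefore $G(M)=\SL(2,\Z)$.
\end{proof}

\begin{remark}
Let $T$ be a hyperelliptic flat surface of genus at least $2$, with hyperelliptic involution $\iota$. For $\phi\in\Aff(T)$, the map $\phi\iota\phi^{-1}$ is a conformal involution with quotient a sphere, so it equals $\iota$. Hence $H$ has finite index in $\Aff(T)$. By Proposition \ref{covers}, every non-compact surface without planar ends carries a complete flat structure whose Veech group contains a finite index subgroup of $G(T)$. For the surface glued from the regular octagon, this subgroup is a non-arithmetic lattice.
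\end{remark}

\end{document}
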